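\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title{Legendrian Vertical Circles and Sliding of Singular Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wu's theorems on Legendrian vertical circles
with twisting number $0$ in small Seifert spaces. We replace a
neighborhood of one singular fiber by a neighborhood of a Legendrian
knot, and slide this knot into a collar around a second singular fiber.
\end{abstract}

\maketitle

\section{Introduction}

Contact structures in this paper are positive and co-oriented. A curve
tangent to the contact planes is Legendrian. A contact structure is
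overtwisted if some Legendrian knot bounds an embedded disk whose framing
is the contact framing, and it is tight otherwise.

Let $M=M(r_1,r_2,r_3)$ be a small Seifert space, that is, a Seifert
fibration over $S^2$ with three singular fibers. Here
$r_i=\frac{q_i}{p_i}$ is in lowest terms and $p_i\geq2$. A knot in $M$ is
vertical if it is isotopic to a regular fiber. The nearby fibers give it a
framing.

\begin{definition}
The twisting number of a Legendrian vertical circle is its contact framing
measured against the framing from the fibration. A Legendrian vertical
circle with twisting number $0$ is called a \emph{$0$-fiber}.
\end{definition}

The classification of tight contact structures on $M$ usually begins by
asking whether there is a $0$-fiber. Wu \cite{Wu} showed that the answer
is largely governed by one integer.

\begin{definition}
$e_0(M)=\lfloor r_1\rfloor+\lfloor r_2\rfloor+\lfloor r_3\rfloor$.
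\end{definition}

We reprove all three of Wu's theorems.

\begin{theorem}[Wu]\label{0}
When $e_0(M)\geq0$, each tight contact structure on $M$ has a $0$-fiber.
\end{theorem}

\begin{theorem}[Wu]\label{-2}
When $e_0(M)\leq-2$, a contact structure on $M$ that has a $0$-fiber is
overtwisted.
\end{theorem}

\begin{theorem}[Wu]\label{-1}
Let $r_1,r_2\in(0,1)$ and $r_3\in(-1,0)$, and let $\xi$ be a tight contact
structure on $M$.

(1) There is a $0$-fiber if at least one of the numbers $r_1+r_3$,
$r_2+r_3$, $r_1+r_2-1$ is nonnegative.

(2) There is no $0$-fiber if $r_3=-\frac1p$, $r_1<\frac1{2p-1}$ and
$r_2<\frac1{2p}$, where $p=p_3$.

(3) There is no $0$-fiber if $r_1=\frac1{p_1}$, $r_2=\frac1{p_2}$ and
$p_1,p_2>2m$, where $m=-\lfloor\frac1{r_3}\rfloor$.
\end{theorem}

The difficulty lies in the nonexistence statements. Wu derives them from
two lemmas of Ghiggini and Sch\"onenberger \cite{GS}, which appear as
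Lemmas 3.5 and 4.2 of \cite{Wu}. These lemmas produce a vertical annulus
without boundary-parallel dividing arcs. They are proved by listing the
possible contact structures on the complement of the singular fibers,
building models, and matching the models with the given structure through
the classification of continued fraction blocks. The shortest derivation
of Theorem \ref{-2} that we know is that of Alfieri, Cavallo and
Matkovi\v{c} \cite[Lemma 2.3]{ACM}, who allow any number of singular
fibers. It quotes \cite[Lemma 4.13]{GS} for this step.

We do not construct that annulus. Instead we cut out a neighborhood of one
singular fiber and glue in the standard neighborhood $N$ of a Legendrian
knot. Removing a neighborhood of a second singular fiber leaves a solid
torus $Y$. If the core of $N$ is Legendrian isotopic into a collar of
$\partial Y$, then $Y$ embeds in $Y\setminus N\subset M$, and so $Y$ is
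tight. This is Lemma \ref{slide}. When $e_0\leq-2$, the pigeonhole
principle supplies the isotopy, while the boundary slope of $Y$ forces it
to be overtwisted. The same lemma replaces both lemmas of \cite{GS}, and
it reduces parts (2) and (3) of Theorem \ref{-1} to a few inequalities
between rotation numbers. No basic slices are shuffled, and the proof of
Theorem \ref{-2} has no cases and computes no Euler class.

Several ingredients are borrowed. Section 2 is Wu's argument in shortened
form. The pigeonhole step, and the idea of choosing stabilizations afresh
in Section 4, are also Wu's. Lemma \ref{pants} is known from work of
Etnyre and Honda \cite{EH2}, Giroux \cite{Gi2} and Honda \cite{H2}, and we
include its proof. A ruling curve pushed into an invariant collar already
occurs in the models of \cite{GS}. Lisca and Stipsicz
\cite[Proposition 6.1]{LS} treat neighborhoods of singular fibers as
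neighborhoods of Legendrian knots in order to obtain surgery diagrams. Our
contribution is to move the knot by a Legendrian isotopy, as in Lemmas
\ref{common} and \ref{slide}, in place of identifying the contact
structure with those models.

We assume the basic theory of convex surfaces \cite{Gi1,H1}: the
flexibility theorem, Legendrian realization, edge rounding, bypasses, and
Giroux's criterion, by which the convex surfaces below have no
contractible closed dividing curves. The other results we quote are stated
where they are needed.

\section{The $e_0\geq0$ Case}

We first fix conventions for the whole paper. The contact structure $\xi$
on $M$ is tight. Write $M$ as the union of $\Sigma\times S^1$ and three
solid tori, where $\Sigma$ is a pair of pants. On each of the three tori,
let $(1,0)$ be the component of $-\partial\Sigma$ and let $(0,1)$ be the
fiber. The $i$-th meridian then has slope $-r_i$. Changing the section
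$\Sigma$ adds to the $r_i$ three integers with sum zero.

A \emph{tube} is a solid torus neighborhood of a singular fiber whose
boundary is convex with two dividing curves. Its \emph{slope} is the slope
of these curves. A subscript $i$ indicates that the tube surrounds the
$i$-th singular fiber. We isotope the fibration freely. When tubes and
vertical circles are considered together, it is understood that one such
isotopy makes all of them unions of fibers.

The boundary of a tube is always in standard form. If the slope of $V$ is
finite, with denominator $n>0$, we take the rulings to be vertical and
write $R(V)$ for one of them. It has twisting number $-n$. If the slope is
$\infty$, the two Legendrian divides are $0$-fibers. Vertical circles are
oriented as fibers, and we push them off convex tori through invariant
collars without comment.

A tube $V_i$ is \emph{thin} if its slope lies in $(-\infty,-r_i)$. Every
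neighborhood of the $i$-th singular fiber contains thin tubes with slopes
arbitrarily close to $-r_i$, namely standard neighborhoods of highly
stabilized Legendrian representatives of that fiber.

We use three standard facts.

\begin{itemize}
\item[(A)] \cite[Proposition 4.16]{H1} Let $V_i\subset V_i'$ be tubes with
different slopes. Descend from the slope of $V_i$ to that of $V_i'$,
passing through $\infty$ if necessary. Every rational slope met on the
way, including $\infty$, is the slope of a tube between $V_i$ and $V_i'$.
No tube has slope $-r_i$, because its Legendrian divides would bound
overtwisted disks.

\item[(B)] \cite[\S3.4]{H1} Suppose that a convex annulus or pair of pants
meets a tube from outside along a ruling, and has a boundary-parallel
dividing arc there. Then the tube can be thickened along a bypass. Slope
$\infty$ becomes finite. If the ruling is vertical, an integer slope
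becomes $\infty$, and any other slope becomes a smaller finite slope with
a smaller denominator.

\item[(C)] \cite{EH1} The stabilizations $S_\pm$ are well defined on
Legendrian isotopy classes, commute, and can be performed in any
neighborhood of the knot. We call $S_+^aS_-^b(K')$ a \emph{stabilization}
of $K'$ for all $a,b\geq0$. Suppose that a convex annulus with Legendrian
boundary $K\cup K'$ has no closed dividing curve, and that each dividing
arc has an end on $K$. Then $K$ is Legendrian isotopic, near the annulus,
to a stabilization of $K'$.
\end{itemize}

\begin{lemma}\label{tubes}
(1) Let $V$ be a tube of finite slope and $L$ a $0$-fiber outside it. Then
$V$ can be thickened to a tube of slope $\infty$, avoiding $L$ and any
given tubes around the other singular fibers. If $V$ is thin, the
thickening passes through a thin tube of integer slope.

(2) A tube contains a $0$-fiber if and only if it is not thin.

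(3) If $M$ has a $0$-fiber, then for any rational $s_i<-r_i$ there are
disjoint tubes $V_1,V_2,V_3$ of slopes $s_1,s_2,s_3$ with a $0$-fiber in
their complement.
\end{lemma}

\begin{proof}
(1) Join $R(V)$ to $L$ by a convex vertical annulus. Its dividing set
meets $R(V)$ and misses $L$, so there is a boundary-parallel arc on
$R(V)$. Apply (B) and repeat.

(2) If $V_i$ is not thin, apply (A) to a small thin tube inside it. This
gives a tube of slope $\infty$, and hence a $0$-fiber. If $V_i$ is thin
and contains a $0$-fiber, then (1) gives a tube of slope $\infty$ inside
$V_i$. The descent from $\infty$ to the slope of $V_i$ meets $-r_i$,
contrary to (A).

(3) Thicken three small thin tubes by (1), and apply (A).
\end{proof}

\begin{lemma}\label{existence}
If $r_2>0$ and $r_1+r_3\geq0$, then $(M,\xi)$ has a $0$-fiber.
\end{lemma}

\begin{proof}
Suppose not. Then every tube is thin. Choose disjoint tubes $V_1,V_2$
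whose slopes $s_1,s_2$ have the least possible sum of denominators. Join
$R(V_1)$ to $R(V_2)$ by a convex vertical annulus $A$. By (B) and
minimality, all dividing arcs of $A$ run from one end to the other. In
particular, $s_1$ and $s_2$ have the same denominator $n$.

After edge rounding, the complement of a neighborhood of
$V_1\cup A\cup V_2$ is a solid torus with convex boundary of slope
$-(s_1+s_2+\frac1n)$. If it has more than two dividing curves, bypasses in
a meridian disk reduce their number to two without changing the slope
\cite[Lemma 3.15]{H1}. The resulting tube is thin, so
$r_3<s_1+s_2+\frac1n$. Since $s_2<-r_2<0$, we have $s_2+\frac1n\leq0$.
Hence $r_3<s_1<-r_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0} and Theorem \ref{-1}(1)]
If $e_0(M)\geq0$, choose the section so that all $r_i$ are positive, and
apply Lemma \ref{existence}. For the three conditions of Theorem
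\ref{-1}(1), apply the lemma to $(r_1,r_2,r_3)$, $(r_2,r_1,r_3)$ and
$(r_1,r_3+1,r_2-1)$ respectively.
\end{proof}

\section{The $e_0\leq-2$ Case}

The first two lemmas show that the rulings of three tubes are
stabilizations of one and the same Legendrian knot.

\begin{lemma}[cf.\ \cite{EH2,Gi2,H2}]\label{pants}
Let $W_1,W_2,W_3$ be disjoint tubes of slope $\infty$. For any $i\neq j$,
some Legendrian divide of $\partial W_i$ is Legendrian isotopic, outside
the three tubes, to a Legendrian divide of $\partial W_j$.
\end{lemma}

\begin{proof}
Make the rulings horizontal, and take the section $\Sigma$ to be convex
and bounded by rulings. Its dividing set $\Gamma$ has two endpoints on
each boundary circle.

No arc of $\Gamma$ is boundary-parallel. Indeed, such an arc at $W_1$,
say, would thicken $W_1$ to a tube of finite slope. Using a divide of
$\partial W_2$, Lemma \ref{tubes}(1) would thicken this tube to slope
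$\infty$ again. These two descents together meet every slope, contrary to
(A). It follows that no arc returns to the circle where it starts, since
it would separate the other two circles and force their arcs to be
boundary-parallel. So each pair of circles is joined by exactly one arc.
These arcs cut $\Sigma$ into two disks, so $\Gamma$ has no closed curves.

An invariant neighborhood $\Sigma\times\mathbb R$ of $\Sigma$ defines an
$S^1$-invariant contact structure $\xi'$ on
$\Sigma\times\mathbb R/\mathbb Z$. We may assume that it agrees with $\xi$
near $\Sigma$ and the boundary. Cutting along $\Sigma$ gives a handlebody
$\Sigma\times[0,1]$ on which both structures are tight. Take arcs
$\delta_1,\delta_2\subset\Sigma$ parallel to two arcs of $\Gamma$. After
edge rounding, the boundary of each disk $\delta_k\times[0,1]$ meets the
dividing set twice. Made convex with Legendrian boundary, each disk thus
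has a single dividing arc for either structure. The two disks cut the
handlebody into a ball, and a tight structure on a ball is determined up
to isotopy by its boundary foliation \cite{El}. So $\xi$ is isotopic to
$\xi'$ relative to the boundary.

For $\xi'$, the fibers over $\Gamma$ are Legendrian, and those over
$\partial\Gamma$ are the divides. The arc of $\Gamma$ from the $i$-th
circle to the $j$-th gives the isotopy.
\end{proof}

\begin{lemma}\label{common}
Let $V_1,V_2,V_3$ be disjoint tubes of integer slopes whose complement $X$
contains a $0$-fiber. Then $X$ contains a $0$-fiber $L$ such that each
$R(V_i)$ is Legendrian isotopic in $X$ to $S_+(L)$ or to $S_-(L)$.
\end{lemma}

\begin{proof}
Join the $R(V_i)$ to three parallel copies of the given $0$-fiber by
disjoint convex vertical annuli $A_i$. The dividing set of $A_i$ consists
of one arc with ends on $R(V_i)$, and possibly some closed curves. Realize
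a core circle $L_i$ between the arc and the closed curves as a circle of
singular points, and discard the part of $A_i$ beyond it. If there are no
closed curves, let $L_i$ be the far end of $A_i$, along which we may take
$A_i$ tangent to $\xi$. Then $L_i$ is a $0$-fiber, and by (C) the curve
$R(V_i)$ is Legendrian isotopic to $S_\pm(L_i)$.

Extend $A_i$ slightly past $L_i$, add an invariant neighborhood
$A_i\times[-1,1]$ to $V_i$, and round the edges. The resulting solid torus
$W_i$ has two dividing curves, both vertical. One is made of the two
copies of the arc on $A_i$ and two arcs on $\partial V_i$. The other runs
along the free edge of $A_i$. They separate the singular circles
$L_i\times\{1\}$ and $L_i\times\{-1\}$, which we may therefore take as the
Legendrian divides of $\partial W_i$. So both divides are Legendrian
isotopic to $L_i$ in $X$. By Lemma \ref{pants}, the knots $L_1,L_2,L_3$
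are Legendrian isotopic in $X$. Put $L=L_1$.
\end{proof}

The next lemma is the main step. It holds for any ordering of the three
singular fibers.

\begin{lemma}[Sliding]\label{slide}
Let $V_1,V_2,V_3$ be disjoint tubes of finite slopes $s_1,s_2,s_3$ whose
complement $X$ contains a $0$-fiber $L$. Suppose that $s_1=-\frac1n$ for a
positive integer $n$, and that $R(V_1)$ is Legendrian isotopic in $X$ to a
stabilization of $R(V_2)$. Then $V_3$ can be thickened in $X$ to a tube of
slope $-s_2$ that contains a $0$-fiber. In particular, $s_2<r_3$.
\end{lemma}

\begin{proof}
Let $N=D^2\times S^1$ carry the contact form
\[
\cos(n\theta)\,dx-\sin(n\theta)\,dy .
\]
Its boundary is in standard form, with two dividing curves of slope
$-\frac1n$ and with rulings $\{\mathrm{pt}\}\times S^1$. So we can glue
$N$ to $X$ in place of $V_1$, with its meridian horizontal and its circles
$\{\mathrm{pt}\}\times S^1$ vertical. The result $\widehat X=X\cup N$ is a
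thickened torus bounded by $\partial V_2$ and $\partial V_3$. We do not
assume that it is tight.

Let $C\subset X$ be a small invariant collar of $\partial V_2$ that misses
$L$, and let $Z$ be the closure of $\widehat X\setminus C$. Then $Z$ is a
thickened torus containing $L$, bounded by $\partial V_3$ and a copy of
$\partial V_2$. The section $\Sigma$ extends over $N$ to an annulus, so
this copy has slope $-s_2$ in the coordinates of $\partial V_3$.

All the circles $\{\mathrm{pt}\}\times S^1\subset N$ are Legendrian. Hence
the core $K$ of $N$ is Legendrian isotopic to $R(V_1)$, and by hypothesis
it is Legendrian isotopic in $\widehat X$ to a knot in the interior of
$C$. Extend this isotopy to a contact isotopy supported in the interior of
$\widehat X$. Precede it by the flow of the contact vector field
$-x\partial_x-y\partial_y$, cut off just outside $N$, which shrinks $N$
into an arbitrarily small neighborhood of $K$. We obtain a
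contactomorphism $\varphi$ of $\widehat X$, equal to the identity near the
boundary, with $\varphi(N)\subset\operatorname{int}C$.

Now $\varphi^{-1}(Z)$ misses $N$, so it is a collar of $\partial V_3$ in
$X$. Thus
\[
\widetilde V_3=V_3\cup\varphi^{-1}(Z)\subset M
\]
is a tube of slope $-s_2$ containing the $0$-fiber $\varphi^{-1}(L)$. By
Lemma \ref{tubes}(2) it is not thin, so $-s_2>-r_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{-2}]
Suppose that $\xi$ is tight and has a $0$-fiber. By Lemma \ref{tubes}(3),
there are disjoint tubes $V_i$ of slopes $-\lfloor r_i\rfloor-1$ with a
$0$-fiber in their complement $X$. Two of the three signs in Lemma
\ref{common} agree, so after renumbering, $R(V_1)$ and $R(V_2)$ are
Legendrian isotopic in $X$. Choose the section so that $r_1,r_2\in(0,1)$.
Then $V_1$ and $V_2$ have slope $-1$, and Lemma \ref{slide} gives
$-1<r_3$. Hence $e_0(M)=\lfloor r_3\rfloor\geq-1$.
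\end{proof}

\section{The $e_0=-1$ Case}

It remains to prove parts (2) and (3) of Theorem \ref{-1}. For these we
restate Lemma \ref{slide} in terms of rotation numbers.

Let $X$ be the complement of three disjoint tubes. The group $H^2(X)$ is
torsion free, and $H_2(X)$ is generated by tori that bound in $M$. So
$\xi|_X$ is trivial. Fix a trivialization, and for a tube $V$ of finite
slope put $\rho(V)=\rot R(V)$. When a tube is enlarged or shrunk, we
restrict or extend the trivialization. The difference between the rotation
numbers of two vertical circles is the relative Euler number of $\xi$ on
an annulus joining them. It is independent of the trivialization, and it
changes sign when the co-orientation of $\xi$ is reversed.

\begin{lemma}\label{numerical}
Let $V_1,V_2,V_3$ be disjoint thin tubes whose complement $X$ contains a
$0$-fiber. Let $s_i$ be the slope of $V_i$, and $n_i$ its denominator.

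(1) There is a $0$-fiber $L\subset X$ such that each $R(V_i)$ is
Legendrian isotopic in $X$ to $S_+^{a_i}S_-^{b_i}(L)$, where
$a_i+b_i=n_i$ and $a_i-b_i=\rho(V_i)-\rot L$.

(2) Let $\{i,j,k\}=\{1,2,3\}$. Suppose that $s_i=-\frac1{n_i}$ and
\[
|\rho(V_i)-\rho(V_j)|\leq n_i-n_j .
\]
Then $s_j<r_k$, and $V_k$ can be thickened in $X$ to a tube
$\widetilde V_k$ of slope $-s_j$ with $\rho(\widetilde V_k)=\rho(V_j)$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{tubes}(1), thicken the $V_i$ to disjoint thin tubes
$U_i$ of integer slopes, keeping a $0$-fiber outside. Join $R(V_i)$ to
$R(U_i)$ by a convex vertical annulus in $U_i$. If no dividing arc ran
across it, Legendrian realization would give a $0$-fiber in the thin tube
$U_i$. So both endpoints on $R(U_i)$ belong to arcs that run across, and
there are no closed dividing curves. By (C), $R(V_i)$ is a stabilization
of $R(U_i)$. Now apply Lemma \ref{common} to the $U_i$.

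(2) The inequality says that $a_i\geq a_j$ and $b_i\geq b_j$. So $R(V_i)$
is a stabilization of $R(V_j)$, and Lemma \ref{slide} applies. In the
notation of its proof, take a vertical annulus $B\subset Z\cap X$ from
$R(V_k)$ to a parallel copy of $R(V_j)$. Then $\varphi^{-1}(B)\subset X$
joins $R(V_k)$ to $R(\widetilde V_k)$ and has the same relative Euler
number as $B$. Hence $\rho(\widetilde V_k)=\rho(V_j)$.
\end{proof}

Call two slopes \emph{adjacent} if their primitive vectors form a basis of
$\mathbb Z^2$.

\begin{lemma}\label{signs}
Let $V'\subset V$ be tubes with adjacent finite slopes, whose denominators
are $n'$ and $n$. Suppose that $V'$ is thin. Put $d=|n-n'|$ if $V$ is
thin, and $d=n+n'$ otherwise.

(1) $\rho(V')=\rho(V)\pm d$.

(2) If the slope of $V$ is adjacent to that of its meridian, then both
signs occur. That is, $V$ contains tubes $V^+$ and $V^-$, of the same
slope as $V'$, with $\rho(V^\pm)=\rho(V)\pm d$.
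\end{lemma}

\begin{proof}
(1) The layer between the tubes is a basic slice. Its relative Euler class
is Poincar\'e dual to $\pm(v-v')$, where $v,v'$ are primitive vectors of
the boundary slopes, signed so that their positive combinations give the
slopes inside the layer \cite[\S4.3]{H1}. The first coordinates of $v$ and
$v'$ have opposite signs exactly when the layer contains the slope
$\infty$, that is, when $V$ is not thin. Evaluate on a vertical annulus.

(2) A solid torus with two longitudinal dividing curves has a unique tight
contact structure \cite[\S4.1]{H1}. So, in coordinates adapted to its
core, $V$ is a copy of the model $N$ above. The half-turn
$(x,y,\theta)\mapsto(-x,-y,\theta)$ is isotopic to the identity, preserves
$\xi$, and reverses its co-orientation. It carries $V'$ to a tube of the
same slope for which the sign in (1) is opposite.
\end{proof}

Note that when $V$ is not thin, there is a $0$-fiber between $V^\pm$ and
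$V$, by (A).

\begin{proof}[Proof of Theorem \ref{-1}(2)]
Suppose that there is a $0$-fiber. Choose disjoint thin tubes
$V_1,V_2',V_3$ of slopes $-\frac1{2p-1}$, $-\frac1{p-1}$, $0$ with a
$0$-fiber outside, and a tube $V_2\subset V_2'$ of slope $-\frac1{2p}$.
Take $L$ from Lemma \ref{numerical}(1) for $V_1,V_2',V_3$. We may assume
that $\rot L=0$ and, after reversing the co-orientation if necessary, that
$\rho(V_3)=1$.

Write $\rho_i=\rho(V_i)$ and $\rho_2'=\rho(V_2')$. Then $\rho_1$ is a sum
of $2p-1$ terms $\pm1$, and $\rho_2'$ is a sum of $p-1$ such terms. By
Lemma \ref{signs}(1), applied to the intermediate slopes $-\frac1j$, the
difference $\rho_2-\rho_2'$ is a sum of $p+1$ such terms.

Let $U$ be any tube of slope $0$ around the third singular fiber, disjoint
from $V_1$ and $V_2$, with a $0$-fiber outside the three. We claim that
\begin{equation}\label{gap}
|\rho_1-\rho(U)|\notin[2,2p-2],\qquad |\rho_2-\rho(U)|\notin[1,2p-1].
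\end{equation}
Indeed, by Lemma \ref{signs}, $U$ contains tubes $U^\pm$ of slope
$\frac1{p+1}$ with $\rho(U^\pm)=\rho(U)\pm p$. If the condition on
$\rho_i$ fails, one of them satisfies
$|\rho_i-\rho(U^\pm)|\leq n_i-(p+1)$, where $n_1=2p-1$ and $n_2=2p$. Lemma
\ref{numerical}(2) then gives $\frac1{p+1}<r_{3-i}$. This is false, since
$r_1,r_2<\frac1{2p-1}\leq\frac1{p+1}$.

Apply \eqref{gap} with $U=V_3$. Since $\rho_2$ is even and
$|\rho_2|\leq2p$, we get $\rho_2=-2p$, and hence $\rho_2'=1-p$. Since
$\rho_1$ is odd and $|\rho_1|\leq2p-1$, we get $1-2p\leq\rho_1\leq1$.
Therefore
\[
|\rho_1-\rho_2'|\leq p=(2p-1)-(p-1).
\]
By Lemma \ref{numerical}(2), $V_3$ thickens, away from $V_1$ and $V_2'$,
to a tube $\widetilde V_3$ of slope $\frac1{p-1}$ with
$\rho(\widetilde V_3)=1-p$. This tube is not thin, and its slope is
adjacent to the meridional slope $\frac1p$. By Lemma \ref{signs}, it
contains a tube $U$ of slope $0$ with $\rho(U)=1-2p$, and a $0$-fiber
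outside $U$. Now $|\rho_2-\rho(U)|=1$, contrary to \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{-1}(3)]
The definition of $m$ gives $r_3\leq-\frac1m$. Suppose that there is a
$0$-fiber. Choose disjoint thin tubes $V_1,V_2,V_3$ of slopes
$-\frac1{2m}$, $-\frac1{2m}$, $0$ with a $0$-fiber outside. As before,
write $\rho_i=\rho(V_i)$, and arrange that $\rot L=0$ and $\rho_3=1$. Then
$\rho_1$ and $\rho_2$ are even and lie in $[-2m,2m]$.

If $\rho_1=\rho_2$, Lemma \ref{numerical}(2) gives $-\frac1{2m}<r_3$,
which is false. So by symmetry we may assume that $\rho_2\neq-2m$, and
then
\begin{equation}\label{range}
1\leq|\rho_2-1|\leq2m-1 .
\end{equation}
By Lemma \ref{numerical}(2) with $(i,j,k)=(2,3,1)$, the tube $V_1$
thickens to a tube $\widetilde V_1$ of slope $0$ with
$\rho(\widetilde V_1)=1$. This tube is not thin, and its slope is adjacent
to the meridional slope $-\frac1{p_1}$. By (A) and Lemma \ref{signs}, it
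contains thin tubes $V_1^\pm$ of slope $-\frac1m$ with
$\rho(V_1^\pm)=1\pm(m+1)$, each with a $0$-fiber outside it. By
\eqref{range}, one of them satisfies
\[
|\rho_2-\rho(V_1^\pm)|\leq m=2m-m .
\]
Lemma \ref{numerical}(2) with $(i,j,k)=(2,1,3)$ now gives $-\frac1m<r_3$,
a contradiction.
\end{proof}

\section{Final Remarks}

The proof of Theorem \ref{-2} can be read as a statement about loose
knots. When $e_0\leq-2$, the solid torus $Y=V_3\cup\widehat X$ contains a
$0$-fiber although its boundary slope is that of a thin tube, so it is
overtwisted. The core of $N$ can be moved into a collar of $\partial Y$,
where it misses an overtwisted disk. Moving it back carries that disk into
$Y\setminus N\subset M$.

The restriction to three singular fibers is essential. With four of them,
$Y$ is no longer a solid torus, and there are even Stein fillable contact
structures with $e_0=-2$ that have $0$-fibers \cite{CM}. The correct
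conclusion in that generality is the presence of half convex Giroux
torsion \cite[Lemma 2.3]{ACM}.

\begin{thebibliography}{ACM}

\bibitem[ACM]{ACM} A. Alfieri, A. Cavallo and I. Matkovi\v{c},
\emph{Brieskorn spheres and rational homology ball symplectic fillings},
arXiv:2605.13812.

\bibitem[CM]{CM} A. Cavallo and I. Matkovi\v{c},
\emph{Stein fillable contact structures with half Giroux torsion},
arXiv:2610.24922.

\bibitem[El]{El} Y. Eliashberg,
\emph{Contact $3$-manifolds twenty years since J. Martinet's work},
Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[EH1]{EH1} J. Etnyre and K. Honda,
\emph{Knots and contact geometry I: torus knots and the figure eight
knot}, J. Symplectic Geom. \textbf{1} (2001), 63--120.

\bibitem[EH2]{EH2} J. Etnyre and K. Honda,
\emph{On the nonexistence of tight contact structures},
Ann. of Math. \textbf{153} (2001), 749--766.

\bibitem[GS]{GS} P. Ghiggini and S. Sch\"onenberger,
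\emph{On the classification of tight contact structures},
Proc. Sympos. Pure Math. \textbf{71}, Amer. Math. Soc., 2003, 121--151.

\bibitem[Gi1]{Gi1} E. Giroux,
\emph{Convexit\'e en topologie de contact},
Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Gi2]{Gi2} E. Giroux,
\emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles
au-dessus d'une surface}, Comment. Math. Helv. \textbf{76} (2001),
218--262.

\bibitem[H1]{H1} K. Honda,
\emph{On the classification of tight contact structures I},
Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem[H2]{H2} K. Honda,
\emph{On the classification of tight contact structures II},
J. Differential Geom. \textbf{55} (2000), 83--143.

\bibitem[LS]{LS} P. Lisca and A. Stipsicz,
\emph{Ozsv\'ath--Szab\'o invariants and tight contact three-manifolds,
III}, J. Symplectic Geom. \textbf{5} (2007), 357--384.

\bibitem[Wu]{Wu} H. Wu,
\emph{Legendrian vertical circles in small Seifert spaces},
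arXiv:math/0310034. Numbering refers to the version of October 2003.

\end{thebibliography}

\end{document}
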